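\documentclass[12pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\vol}{vol}
\newcommand{\p}{\mathbf p}
\newcommand{\e}{\mathbf e}
\newcommand{\uu}{\mathbf u}
\newcommand{\x}{\mathbf x}
\newcommand{\z}{\mathbf z}
\newcommand{\zero}{\mathbf 0}

\title{A Short Proof of the Factorization\\ of the $n$ Body Determinant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Grinberg and Olver proved that the Cayley--Menger determinant divides the determinant of the $n$ body matrix, as a case of a divisibility theorem for two generic bordered matrices. Their argument uses irreducibility and unique factorization, and does not identify the quotient. We prove the general theorem, over the integers, by comparing the determinants of one linear map on symmetric and on skew-symmetric matrices. The proof needs only elementary linear algebra, and it gives the quotient as an explicit smaller determinant. In the $n$ body case the quotient is, up to a function of the masses, the product of the principal moments of inertia.
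\end{abstract}

\section{The $n$ Body Determinant.}\label{sec:intro}

When $n$ point masses interact through a potential that depends only on their mutual distances, the squares of those distances are natural coordinates. Miller, Turbiner, and Escobar-Ruiz, \cite{MTE}, wrote the radial part of the kinetic energy in these coordinates, and conjectured from computations with small $n$ that the determinant of its coefficient matrix always factors. Grinberg and Olver, \cite{GO}, proved this conjecture together with a generalization. The aim of this note is to give a simpler proof of their theorem.

Let $n\ge2$ masses $m_1,\ldots,m_n$ be placed at points $\p_1,\ldots,\p_n\in\mathbb R^d$, and put $\alpha_i=1/m_i$ and $r_{ij}=\|\p_i-\p_j\|$. The configuration is \emph{nonsingular} if the points are affinely independent. The \emph{$n$ body matrix} $B^{(n)}$ has one row and one column for each two-element subset of $[n]=\{1,\ldots,n\}$. With different letters standing for different indices, its entries are
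\begin{equation}\label{eq:B}
\begin{aligned}
b_{\{i,j\},\{i,j\}}&=2(\alpha_i+\alpha_j)\,r_{ij}^2,\\
b_{\{i,j\},\{i,k\}}&=\alpha_i\,(r_{ij}^2+r_{ik}^2-r_{jk}^2)=2\alpha_i\,(\p_j-\p_i)\cdot(\p_k-\p_i),\\
b_{\{i,j\},\{k,l\}}&=0.
\end{aligned}
\end{equation}

\begin{theorem}\label{th:pos}
Suppose that all $\alpha_i\ge0$. Then $B^{(n)}$ is positive semi-definite. It is positive definite exactly when the configuration is nonsingular and at most one $\alpha_i$ vanishes.\footnote{The ``only if'' clause in \cite{GO} asks that every $\alpha_i$ be positive. One of them may in fact vanish, as $n=2$ already shows. For finite positive masses the two statements agree.}
\end{theorem}

For an $n\times n$ matrix $S$, define the bordered matrix
\[
C_S=\begin{pmatrix}S&\mathbf 1\\ \mathbf 1^\top&0\end{pmatrix},
\]
where $\mathbf 1$ is a column of ones. Let $R=(r_{ij}^2)$ be the $n\times n$ matrix of squared distances. The \emph{Cayley--Menger determinant} is $\delta^{(n)}=\det C_R$, and the \emph{$n$ body determinant} is $\Delta^{(n)}=\det B^{(n)}$. We write $e_k$ for the $k$-th elementary symmetric polynomial. For three bodies,
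\begin{equation}\label{eq:three}
\Delta^{(3)}=-2\,e_2(\alpha)\,\delta^{(3)}\,(\alpha_3r_{12}^2+\alpha_2r_{13}^2+\alpha_1r_{23}^2),
\end{equation}
and the factorization theorem of \cite{GO} says that this pattern persists.

\begin{theorem}\label{th:factor}
There is a polynomial $\sigma^{(n)}$ in the $\alpha_i$ and the $r_{ij}^2$, with integer coefficients, such that
\begin{equation}\label{eq:factor}
\Delta^{(n)}=e_{n-1}(\alpha)\,\delta^{(n)}\,\sigma^{(n)}.
\end{equation}
\end{theorem}

Grinberg and Olver deduce this from their main algebraic result, \cite[Theorem 10]{GO}: for generic matrices $S,T$, the product $\det C_S\det C_T$ divides the determinant of a matrix $W_{S,T}$ that generalizes $B^{(n)}$. They show that $\det C_S$ is prime, by adapting a proof that the generic determinant is irreducible. They then construct a null vector of $W_{S,T}$ over the quotient ring, and combine the divisibilities for $S$ and $T$ by unique factorization. The only other proof we know is Grinberg's extension to larger minors, \cite{G}, which follows the same plan and also uses localization. Neither proof gives a formula for the quotient, and finding one is posed as a problem in \cite{GO}.

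Our proof, in Section~\ref{sec:factor}, uses none of this commutative algebra. It rests on the fact that symmetric matrices have a basis indexed by the pairs $i\le j$, and skew-symmetric matrices have one indexed by the pairs $i<j$. We recognize $W_{S,T}$ as a linear map on symmetric matrices. The pairs $i=j$ account for the factor $\det C_S\det C_T$, and the pairs $i<j$ give the determinant of the same map on skew-symmetric matrices, which is the quotient. Section~\ref{sec:inertia} interprets this quotient mechanically, and is not needed for the proof.

As in \cite{GO}, the two theorems determine the signs of all the factors.

\begin{theorem}\label{th:sign}
For positive masses in a nonsingular configuration, each of $\Delta^{(n)}$, $e_{n-1}(\alpha)$, $(-1)^n\delta^{(n)}$, and $(-1)^n\sigma^{(n)}$ is positive.
\end{theorem}

\begin{proof}
The first is positive by Theorem~\ref{th:pos}, and the second is a sum of positive terms. By \eqref{eq:special} below, the third is a positive multiple of the Gram determinant of linearly independent vectors. Formula \eqref{eq:factor} then gives the fourth.
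\end{proof}

\section{Positive Definiteness.}\label{sec:pos}

We include a proof of Theorem~\ref{th:pos} for completeness. It condenses the argument of \cite{GO}, from which the null vector below is also taken; compare the kinetic energy argument in \cite{MTE}. By \eqref{eq:B}, every real vector $\z=(z_{\{i,j\}})$ satisfies
\begin{equation}\label{eq:squares}
\z^\top B^{(n)}\z=2\sum_{k=1}^n\alpha_k\,\Bigl\|\sum_{i\ne k}z_{\{i,k\}}(\p_i-\p_k)\Bigr\|^2\ge0.
\end{equation}
In a nonsingular configuration the vectors $\p_i-\p_k$, $i\ne k$, are linearly independent, so equality forces $z_{\{i,k\}}=0$ whenever $\alpha_k>0$. If at most one $\alpha_k$ vanishes, this means $\z=\zero$.

Conversely, if $\alpha_i=\alpha_j=0$ with $i\ne j$, then $B^{(n)}$ has a zero on its diagonal. If the configuration is singular, choose real numbers $x_i$, not all zero, with $\sum x_i=0$ and $\sum x_i\p_i=\zero$. At least two of them are nonzero, so $z_{\{i,j\}}=x_ix_j$ defines a nonzero vector, and it makes every inner sum in \eqref{eq:squares} vanish. \qed

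\section{An Explicit Factorization.}\label{sec:factor}

Let $n\ge1$, and let $S=(s_{ij})$ and $T=(t_{ij})$ be $n\times n$ matrices whose $2n^2$ entries are independent indeterminates. The matrix $W_{S,T}$ of \cite{GO} is indexed by the two-element subsets of $[n]$, and has entries
\begin{equation}\label{eq:W}
w_{\{i,j\},\{k,l\}}=(s_{ik}+s_{jl}-s_{il}-s_{jk})\,(t_{ik}+t_{jl}-t_{il}-t_{jk}).
\end{equation}
Define $(n-1)\times(n-1)$ matrices $F$ and $G$ by
\begin{equation}\label{eq:FG}
f_{ik}=s_{ik}-s_{in}-s_{nk}+s_{nn},\qquad g_{ik}=t_{ik}-t_{in}-t_{nk}+t_{nn},
\end{equation}
and let $V_{S,T}$ be the square matrix of size $\binom{n-1}2$ with entries
\begin{equation}\label{eq:V}
v_{(i,j),(k,l)}=f_{ik}g_{jl}-f_{il}g_{jk}+g_{ik}f_{jl}-g_{il}f_{jk},\qquad i<j<n,\quad k<l<n.
\end{equation}
Empty determinants equal $1$.

\begin{theorem}\label{th:main}
We have
\begin{equation}\label{eq:main}
\det W_{S,T}=\det C_S\,\det C_T\,\det V_{S,T}.
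\end{equation}
In particular, $\det C_S\det C_T$ divides $\det W_{S,T}$ in the ring $\mathbb Z[s_{ij},t_{ij}]$.
\end{theorem}

The last assertion is \cite[Theorem 10]{GO}. To obtain Theorem~\ref{th:factor}, take $S=-R$ and $T=A=\diag(\alpha_1,\ldots,\alpha_n)$. Then \eqref{eq:W} becomes \eqref{eq:B}, so $W_{-R,A}=B^{(n)}$. Changing the signs of the first $n$ rows and of the last column gives $\det C_{-R}=(-1)^{n+1}\delta^{(n)}$. Only the transpositions $(i,\,n+1)$ contribute to the expansion of $\det C_A$, so $\det C_A=-e_{n-1}(\alpha)$. Hence \eqref{eq:factor} holds with
\begin{equation}\label{eq:sigma}
\sigma^{(n)}=(-1)^n\det V_{-R,A}.
\end{equation}

The proof of Theorem~\ref{th:main} uses one lemma. For complex square matrices $F,G$ of the same size, consider the linear map
\[
L_{F,G}(X)=\tfrac12\,\bigl(FXG^\top+GXF^\top\bigr).
\]
It commutes with transposition, so it restricts to a map $L^+_{F,G}$ on symmetric matrices and a map $L^-_{F,G}$ on skew-symmetric matrices. Both maps are classical: $L^+$ is the symmetric Kronecker product, \cite{AHO}, and $L^-$ is the bialternate product of St\'ephanos, \cite{St}. The eigenvalue calculation that opens the next proof is also standard; see \cite{AHO,Fu,KT}. What we add is the comparison of the two determinants and its link with $W_{S,T}$.

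\begin{lemma}\label{lem}
$\det L^+_{F,G}=\det F\,\det G\,\det L^-_{F,G}$.
\end{lemma}

\begin{proof}
Suppose first that $F$ and $G$ have a common eigenbasis, say $F\x_i=\phi_i\x_i$ and $G\x_i=\gamma_i\x_i$. Then $L_{F,G}$ multiplies both $\x_i\x_j^\top$ and $\x_j\x_i^\top$ by
\begin{equation}\label{eq:eig}
\tfrac12\,(\phi_i\gamma_j+\phi_j\gamma_i).
\end{equation}
The sums $\x_i\x_j^\top+\x_j\x_i^\top$, $i\le j$, are therefore an eigenbasis for $L^+_{F,G}$, and the differences $\x_i\x_j^\top-\x_j\x_i^\top$, $i<j$, are one for $L^-_{F,G}$. The two lists of eigenvalues differ only by the terms with $i=j$, whose product is $\prod_i\phi_i\gamma_i=\det F\det G$.

In particular, the lemma holds for the pairs $(H,I)$ and $(G,G)$ when $H$ and $G$ are diagonalizable, and hence, by density, for all $H$ and $G$. Since
\begin{equation}\label{eq:comp}
L_{HG,G}=L_{H,I}\circ L_{G,G},
\end{equation}
multiplying these two cases proves it for the pair $(HG,G)$. This covers every pair $(F,G)$ with $G$ invertible, and the rest follow by continuity.
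\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Both sides of \eqref{eq:main} are polynomials with integer coefficients, so it suffices to prove the identity for complex matrices $S,T$.

In $C_S$, subtract the $n$-th row from the rows above it, and then the $n$-th column from the columns to its left.\footnote{This is the usual reduction of a Cayley--Menger determinant, as in \cite{YH,GO}.} This gives
\begin{equation}\label{eq:border}
\det C_S=\det\begin{pmatrix}F&*&\zero\\ *&s_{nn}&1\\ \zero^\top&1&0\end{pmatrix}=-\det F,
\qquad\text{and likewise}\qquad \det C_T=-\det G.
\end{equation}

Let $\e_1,\ldots,\e_{n-1}$ be the standard basis of $\mathbb C^{n-1}$, and put $\e_n=\zero$. For $a=\{i,j\}$ with $i<j\le n$, set $\uu_a=\e_i-\e_j$ and $U_a=\uu_a\uu_a^\top$. The formula $\e_i^\top F\e_k=s_{ik}-s_{in}-s_{nk}+s_{nn}$ holds for all $i,k\in[n]$, and similarly for $G$. Thus \eqref{eq:W} reads
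\begin{equation}\label{eq:trace}
w_{a,b}=(\uu_a^\top F\uu_b)(\uu_a^\top G\uu_b)=\uu_a^\top L_{F,G}(U_b)\,\uu_a=\tr\bigl(U_a\,L^+_{F,G}(U_b)\bigr).
\end{equation}
Now
\[
U_{\{i,n\}}=\e_i\e_i^\top\quad(i<n),\qquad
U_{\{i,j\}}-U_{\{i,n\}}-U_{\{j,n\}}=-(\e_i\e_j^\top+\e_j\e_i^\top)\quad(i<j<n).
\]
The right-hand sides form a basis of the symmetric matrices which is orthogonal for the bilinear form $\tr(XY)$, with squared lengths $1$ and $2$, respectively. The $U_a$ differ from it by a unitriangular substitution. So they too form a basis, and their Gram matrix $\Gamma=(\tr U_aU_b)$ has determinant $2^N$, where $N=\binom{n-1}2$.

By \eqref{eq:trace}, $W_{S,T}$ is $\Gamma$ times the matrix of $L^+_{F,G}$ in the basis $(U_a)$. The space of skew-symmetric matrices has dimension $N$, so Lemma~\ref{lem} and \eqref{eq:border} yield
\[
\det W_{S,T}=2^N\det L^+_{F,G}=\det C_S\,\det C_T\,\det\bigl(2L^-_{F,G}\bigr).
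\]
Finally, \eqref{eq:V} is the $(i,j)$ entry of $2L_{F,G}(\e_k\e_l^\top-\e_l\e_k^\top)$. Thus $V_{S,T}$ is the matrix of $2L^-_{F,G}$, which proves \eqref{eq:main}.
\end{proof}

In the $n$ body case, let $P$ be the matrix with columns $\p_1-\p_n,\ldots,\p_{n-1}-\p_n$. Then \eqref{eq:FG} and \eqref{eq:border} give
\begin{equation}\label{eq:special}
\begin{aligned}
F&=2P^\top P,&\qquad \det F&=(-1)^n\delta^{(n)},\\
G&=\diag(\alpha_1,\ldots,\alpha_{n-1})+\alpha_n\mathbf 1\mathbf 1^\top,&\qquad \det G&=e_{n-1}(\alpha).
\end{aligned}
\end{equation}
For example, when $n=3$ the only entry of $V_{-R,A}$ is
\[
2r_{13}^2(\alpha_2+\alpha_3)+2r_{23}^2(\alpha_1+\alpha_3)-2\alpha_3(r_{13}^2+r_{23}^2-r_{12}^2)
=2(\alpha_3r_{12}^2+\alpha_2r_{13}^2+\alpha_1r_{23}^2),
\]
and we recover \eqref{eq:three}.

\section{A Moment of Inertia Identity.}\label{sec:inertia}

The same calculation explains the meaning of $\sigma^{(n)}$. Let the masses be positive, with sum $M$. Without changing any distance, we may assume that $d=n-1$ and that $\sum m_i\p_i=\zero$. Let $\lambda_1,\ldots,\lambda_{n-1}$ be the eigenvalues of the inertia matrix $J=\sum m_i\p_i\p_i^\top$. The sums $\lambda_i+\lambda_j$, $i<j$, are the \emph{principal moments of inertia}, one for each plane spanned by two principal axes. The relation between $J$ and the mutual distances that we use is familiar in celestial mechanics; see \cite{Ch}.

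For $K\subseteq[n]$ with $|K|=k+1$, let $\vol K$ be the $k$-dimensional volume of the simplex with vertices $\p_i$, $i\in K$. Put
\[
\mathcal V_k=\sum_{|K|=k+1}m_K\,(\vol K)^2,\qquad\text{where}\qquad m_K=\prod_{i\in K}m_i.
\]

\begin{theorem}\label{th:inertia}
The last factor in \eqref{eq:factor} is
\begin{equation}\label{eq:inertia}
\sigma^{(n)}=(-1)^n\,2^{\binom{n-1}2}\,e_{n-1}(\alpha)^{n-2}\prod_{1\le i<j\le n-1}(\lambda_i+\lambda_j).
\end{equation}
Moreover, $e_k(\lambda)=(k!)^2\,\mathcal V_k/M$ for $1\le k\le n-1$.
\end{theorem}

\begin{proof}
Let $Q$ have columns $m_1\p_1,\ldots,m_{n-1}\p_{n-1}$. These add up to $-m_n\p_n$, so \eqref{eq:special} gives $QG=P$ and $QP^\top=J$. Hence $F=HG$, where $H=2P^\top Q$ has the same eigenvalues as $2QP^\top=2J$. Both $G$ and $H=FG^{-1}$ are diagonalizable, because $G$ is positive definite and $F$ is real symmetric. By \eqref{eq:comp} and \eqref{eq:eig},
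\[
\det V_{-R,A}=\det\bigl(2L^-_{H,I}\bigr)\,\det L^-_{G,G}=(\det G)^{n-2}\prod_{i<j}(2\lambda_i+2\lambda_j).
\]
Together with \eqref{eq:sigma}, this is \eqref{eq:inertia}.

Next, let $Y$ be the $n\times n$ matrix with columns $\sqrt{m_i}\,\binom{\tau}{\p_i}$, where $\tau$ is a variable. Then $YY^\top$ is block diagonal with blocks $M\tau^2$ and $J$, and it has the same characteristic polynomial as $Y^\top Y$. Equating the sums of their principal minors of order $k+1$, we find
\[
M\tau^2e_k(\lambda)+e_{k+1}(\lambda)=\sum_{|K|=k+1}m_K\det\bigl(\tau^2+\p_i\cdot\p_j\bigr)_{i,j\in K}.
\]
In each determinant on the right, fix $h\in K$, subtract row $h$ from the other rows, and then subtract column $h$ from the other columns. Now $\tau^2$ occurs only in the $(h,h)$ entry. Its cofactor is the Gram determinant of the vectors $\p_i-\p_h$, $i\in K\setminus\{h\}$, which is $(k!\,\vol K)^2$. Comparing coefficients of $\tau^2$ completes the proof.
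\end{proof}

The product in \eqref{eq:inertia} is symmetric in the $\lambda_i$, and is therefore a polynomial in the $e_k(\lambda)$. So, for fixed masses, $\sigma^{(n)}$ is a polynomial in the weighted sums of squared volumes $\mathcal V_k$. This confirms the conjecture of \cite{MTE} on the form of this factor, as it is described in \cite[Section 1]{GO}. For four unit masses we have $\prod_{i<j}(\lambda_i+\lambda_j)=e_1(\lambda)e_2(\lambda)-e_3(\lambda)$ and $\delta^{(4)}=288\,\mathcal V_3$, whence
\[
\Delta^{(4)}=36864\,\mathcal V_3\,(\mathcal V_1\mathcal V_2-36\,\mathcal V_3),
\]
in agreement with the computation in \cite{MTE}.

\section{Further Directions.}

Each entry of $W_{S,T}$ is a product of two $3\times3$ bordered minors. Grinberg, \cite{G}, extends the divisibility to bordered minors of any order. Our argument does not cover that extension, since it depends on the fact that the $\binom n2$ matrices $U_a$ form a basis of the symmetric matrices. It would be interesting to know whether the quotients in \cite{G} also have determinantal formulas. One may also ask whether the eigenbases in Lemma~\ref{lem} lead to a convenient description of the curvature of the metric defined by $B^{(n)}$.

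\end{document}
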